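# Online Service With Hidden Delays and Deadlines Has Competitive Ratio Θ(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online service with delay, requests arrive at the points of an $n$-point metric space and accumulate delay cost until a server visits them. The objective is to minimize movement plus delay. We study the non-clairvoyant version, where future delay is hidden and a deadline is revealed only when it is reached. For one server and $m$ requests, the known lower bounds on the competitive ratio are $\Omega(\sqrt n)$ and $\Omega(\sqrt m)$, while the best known upper bound is $O(\min\{\sqrt n\log n,\sqrt m\log m\})$. We close this gap with a deterministic algorithm (called rev-LCR) that is $O(\sqrt{\min\{n,m\}})$-competitive on every metric space. Its analysis uses a local competitive ratio resembling the one that Reddy and Vaze introduced for speed scaling with hidden deadlines. The local ratio needed here depends on the algorithm's own future actions, and we control it by computing a greedy timetable and executing it backwards. With $k$ servers the ratio is $O(k^{3/2}\log(2k)\sqrt n)$, so the optimal deterministic ratio is $\Theta(\sqrt n)$ for every fixed $k$.

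## 1 Introduction

A server that travels between clients can save distance by letting requests wait and serving them in batches, but waiting has its own cost. Azar, Ganesh, Ge and Panigrahi [1] formalized this trade-off as *online service with delay*. A hard deadline is the extreme case, where waiting is free until some time and forbidden afterwards.

The problem has two information models. A *clairvoyant* algorithm learns the whole delay function of a request on arrival, and polylogarithmic competitive ratios are then possible. A *non-clairvoyant* algorithm sees only the delay incurred so far, and its ratio is $\Omega(\sqrt n)$ [1], even with randomization [8]. Touitou [12] gave the first non-clairvoyant algorithm for general metric spaces, and came within a logarithmic factor of this bound. The correct order of the ratio remained open.

Part of our analysis resembles the method of Reddy and Vaze [9], developed for speed scaling with hidden deadlines. They assume the least favorable deadlines, under which whatever the algorithm processes could have waited and whatever it leaves is urgent. This defines a *local competitive ratio* (LCR), which their algorithm keeps as small as possible. Splitting the offline solution into pieces then bounds the overall ratio by the largest local one.

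For a moving server, the least favorable situation is that the offline algorithm has just swept cheaply through a set $T$ of points, and the requests in $T$ now become urgent one at a time. Our algorithm protects itself by prepaying trees that join points into large groups, according to a fixed timetable. The LCR of $T$ is the total time until the points of $T$ are next joined to a group, divided by the cost of a tree spanning $T$.

A greedy rule easily controls the corresponding ratio for the time *since* the points were last joined. Deducing a bound on the time *until* they are next joined loses a harmonic factor. Reversing the timetable exchanges the two quantities, and the loss disappears.

### 1.1 Contributions

- We convert any deterministic $\alpha$-competitive algorithm for the $k$-server problem with rejection, which has no delays, into a non-clairvoyant algorithm with ratio $O(\alpha^{3/2}\log(2\alpha)\sqrt{\min\{n,m\}})$. Delays and deadlines may be mixed, and $m$ need not be known.
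- For one server, we obtain the ratio $O(\sqrt{\min\{n,m\}})$ with no additive constant. This improves on [12] and is optimal up to a constant factor. The proof is self-contained.
- For $k$ servers, we obtain the ratio $O(k^{3/2}\log(2k)\sqrt n)$, which is optimal in $n$ for each fixed $k$. We know of no earlier non-clairvoyant bound sublinear in $n$ for $k\ge2$ on general metrics.

We do not optimize the constants or the dependence on $k$, and we do not claim polynomial running time.

### 1.2 Related Work

For the clairvoyant problem, a randomized $O(\log^4 n)$-competitive algorithm was given in [1]. The ratio was improved to $O(\log^2 n)$ in [2], and to a deterministic $O(\log n)$ in [11].

For the non-clairvoyant problem, $k$ servers on a uniform metric were studied in [7]. The closest work is [12], which gives the deterministic ratio $O(\min\{\sqrt n\log n,\sqrt m\log m\})$ for one server on any metric.

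Hidden delays have also been studied for joint replenishment and network design, where the cost of a service does not depend on a server position. With $n$ request types, the ratio $O(\sqrt{n\log n})$ was obtained for general costs in [10, 6], and $O(\sqrt n)$ for special cases in [8, 6].

Several of our ingredients have precedents. Spending in advance on requests that are not yet urgent is central to [1, 2, 10]. Doubling counters and the cycle lemma are standard. The auxiliary point in Appendix A.2 follows the use of normed spaces in page migration [5]. The lower bound in Section 4.1 is essentially that of [1], and is included for completeness. To our knowledge, the reversed timetable and the reduction built on it are new.

## 2 Problem Definition

A metric space $(U,d)$ with $n\ge2$ points is given, along with the initial positions of $k$ servers. We scale all costs so that the smallest distance is $1$. Servers move instantaneously and pay the distance traveled.

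A sequence of $m\ge1$ requests arrives over time. Each request has a location, a continuous non-decreasing delay function that is $0$ on arrival, and possibly a deadline. It is *pending* until a server is at its location, and then it is served and pays its current delay. A request with a deadline must be served by that deadline. A request that is never served pays the limit of its delay function. This includes the usual model, where every request has a deadline or unbounded delay and so must be served.

An online algorithm sees the arrivals and the delay accumulated so far. It learns a deadline only when a pending request reaches it, and may still serve the request at that instant. It is *$r$-competitive* if $C_{\mathsf{ALG}}\le r\,C_{\mathsf{OFF}}+\gamma$ on every input, where $\mathsf{OFF}$ is the offline optimum and $\gamma$ does not depend on the requests. It is *strictly* $r$-competitive if $\gamma=0$.

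Let $M_j$ be the distance traveled by server $j$ of $\mathsf{OFF}$, let $M=\sum_jM_j$, and let $D$ be the delay cost of $\mathsf{OFF}$. Thus $C_{\mathsf{OFF}}=M+D$. Let $N=\min\{n,m\}$. Events at the same instant are ordered as follows: arrivals, then moves of $\mathsf{OFF}$, then online actions.

**Definition 2.1.** For $T\subseteq U$, $f(T)$ is the length of a minimum spanning tree of $T$.

By the triangle inequality,
$$f(T)\le \ell\quad\text{whenever all points of $T$ lie on a walk of length }\ell. \tag{1}$$

**Definition 2.2.** In the *$k$-server problem with rejection*, the input is a sequence of pairs $(q,\pi)$ with $q\in U$ and $\pi>0$. After each pair the algorithm may move its servers. The pair is *served* if a server ends at $q$, and is otherwise *rejected* at penalty $\pi$. The cost is movement plus penalties.

## 3 rev-LCR Algorithm

Fix a deterministic algorithm $\mathcal A$ for the problem with rejection that is $\alpha$-competitive, $\alpha\ge1$, with additive constant $\gamma$. Set
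$$s=\lceil\sqrt n\rceil,\qquad \Lambda=\ln(24\alpha),\qquad \beta=\frac1{96\alpha\Lambda},\qquad \lambda=\frac{2n}{\beta}.$$

A *timetable* is a sequence $\mathcal S_1,\mathcal S_2,\dots$, where each $\mathcal S_t$ is a possibly empty collection of subsets of $U$. Ours is computed before any request arrives.

> **Algorithm 1: Timetable**
>
> 1. Give every point age $0$, and let $L=\lceil 2f(U)/\beta\rceil$.
> 2. For rounds $i=1,\dots,L$, increase every age by $1$, and repeat the following. Among the sets $T$ with $|T|\ge s$, take one that maximizes $\sum_{q\in T}\mathrm{age}(q)/f(T)$. If this ratio is at most $\lambda$, end the round. Otherwise add $T$ to $\mathcal B_i$ and reset the ages in $T$ to $0$.
> 3. At the end of round $L$, add $U$ to $\mathcal B_L$ and reset all ages. Extend $\mathcal B_i$ to all integers $i$ with period $L$.
> 4. Output $\mathcal S_t=\mathcal B_{i_0-t}$, where the shift $i_0$ is chosen in Lemma 3.4.

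The online algorithm measures time in *ticks*. A tick occurs at $q$ whenever the total delay of the requests pending at $q$ reaches a new positive integer. If a pending request at $q$ reaches its deadline, ticks occur at $q$ repeatedly, at that instant, until it is served. Simultaneous ticks are handled one at a time, and a tick is discarded if its point is served before its turn.

The algorithm maintains a partition of $U$ into *cells*. A cell $C$ has a tick count $c(C)$, a count $P(C)$ of the ticks already reported to $\mathcal A$, and a connected network on its points of length $w(C)$. Initially all cells are singletons and these numbers are $0$. There are two operations.

- To *link* $T$, merge all cells that meet $T$, add up their counts, and combine their networks with a minimum spanning tree of $T$. The total network length grows by $f(T)$. No server moves.
- To *settle* $C$ from $q\in C$, the server at $q$ traverses the network of $C$ and returns to $q$, at cost at most $2w(C)$. The cell then splits into singletons with all three numbers equal to $0$.

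A point is *live* if a request has arrived at it since it was last settled, or since the start if it has never been settled.

> **Algorithm 2: rev-LCR.** At the $t$-th tick, occurring at point $q$:
>
> 1. Link every set in $\mathcal S_t$.
> 2. Let the *phase* $p$ be the least integer $p\ge0$ such that at most $4^p/\alpha$ requests have arrived, and suppose this is the $a$-th tick of phase $p$. While there is a set $T$ of $2^p+1$ live points in distinct cells with $f(T)\le\alpha\beta a/2^p$, link $T$.
> 3. Let $C$ be the cell of $q$, and increase $c(C)$ by $1$.
> 4. If $c(C)>2P(C)$, let $\pi=c(C)-P(C)$ and set $P(C)=c(C)$. *Report* $(q,\pi)$ to $\mathcal A$ and copy its moves. If $\mathcal A$ serves the report, settle $C$ from $q$.

**Remark 3.1.** Between ticks, every cell satisfies $c\le2P$, since merging preserves this inequality. Hence just before a report, $c=2P+1$ and $\pi=P+1$. We say that a report *bills* the $\pi$ ticks of its cell that had not yet been reported. No tick is billed twice.

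Steps 3 and 4 let $\mathcal A$ decide where the servers stay. Steps 1 and 2 ensure that the points already visited by $\mathsf{OFF}$ usually occupy few cells. Step 1 gives the bound in $n$, and Step 2 gives the bound in $m$.

**Definition 3.2.** Let $\mathrm{wait}_t(q)$ be the least $x\ge0$ such that $q$ belongs to a set of $\mathcal S_{t+x}$. For $|T|\ge s$, the *local competitive ratio* of $T$ at tick $t$ is
$$\mathsf{LCR}_t(T)=\frac{\sum_{q\in T}\mathrm{wait}_t(q)}{f(T)}.$$

**Theorem 3.3.** *Algorithm rev-LCR meets all deadlines, and*
$$C_{\text{rev-LCR}}\le 7000\,\alpha^{3/2}\ln(24\alpha)\sqrt N\;C_{\mathsf{OFF}}+12\gamma .$$

The proof has four steps. Lemma 3.4 bounds every local ratio, and Lemma 3.5 bounds our cost by that of $\mathcal A$. Lemma 3.7 passes from the local ratios to a statement about the whole offline solution. Lemma 3.8 uses this statement to show that the sequence of reports has a cheap offline solution.

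**Lemma 3.4.** *We have $\mathsf{LCR}_t(T)\le\lambda$ for all $t$ and all $T$ with $|T|\ge s$. Moreover, $i_0$ can be chosen so that $\sum_{t=1}^a\sum_{T\in\mathcal S_t}f(T)\le\beta a$ for every $a\ge1$.*

*Proof.* Since $U\in\mathcal B_0$, the age of $q$ at the end of round $i$ is the least $x\ge0$ such that $q$ belongs to a set of $\mathcal B_{i-x}$. So $\mathrm{wait}_t(q)$ equals the age of $q$ at the end of the round congruent to $i_0-t$ modulo $L$. The first claim is now the condition for ending a round.

Let $b_i=\sum_{T\in\mathcal B_i}f(T)$, and let $\bar b$ be its average over a period. The $L$ rounds create $nL$ units of age, and each set $T$ added in Step 2 of Algorithm 1 removes more than $\lambda f(T)$ units. Hence
$$L\bar b\le nL/\lambda+f(U)\le\beta L.$$
The partial sums $G(i)=\sum_{l=1}^{i}(b_{-l}-\bar b)$ are periodic, so they attain a maximum at some $i^\star\ge0$. With $i_0=-i^\star$,
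$$\sum_{t=1}^a(b_{i_0-t}-\bar b)=G(i^\star+a)-G(i^\star)\le0 .\qquad∎$$

From now on, consider any finite initial segment of the ticks, and let $A$ be its length. Let $C_{\mathcal A}$ be the cost of $\mathcal A$ on the reports in this segment, and let $W$ be the sum of $f(T)$ over the sets linked in it. The quantities $m$, $M$ and $D$ still refer to the whole input.

**Lemma 3.5.** *Step 2 of rev-LCR links at most $2^p/\alpha$ sets in phase $p$. Furthermore,*
$$W\le2\beta A\qquad\text{and}\qquad A\le2C_{\mathcal A}. \tag{2}$$
*If the segment contains all ticks, then $C_{\text{rev-LCR}}\le6C_{\mathcal A}+C_{\mathsf{OFF}}$.*

*Proof.* Consider the number of cells that contain a live point. An arrival raises it by at most $1$, and nothing else raises it. A link in Step 2 during phase $p$ lowers it by $2^p$. So phase $p$ has at most $(4^p/\alpha)/2^p=2^p/\alpha$ such links. If the phase has $A_p$ ticks in the segment, each of these links has length at most $\alpha\beta A_p/2^p$, for a total of at most $\beta A_p$. Thus Step 2 contributes at most $\beta A$ to $W$. By Lemma 3.4, so does Step 1.

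Every tick is counted either in a settled cell or in a cell that exists at the end of the segment. By Remark 3.1, the count of such a cell is at most twice the penalties that $\mathcal A$ paid for its ticks, plus $1$ if it was settled. A point with a tick has a pending request, and hence no server. So each settlement follows a move of $\mathcal A$ of length at least $1$. This gives $A\le2C_{\mathcal A}$.

The distance $V$ traveled by rev-LCR satisfies
$$V\le C_{\mathcal A}+2W\le(1+8\beta)C_{\mathcal A}\le\tfrac43C_{\mathcal A}.$$
It remains to bound the delay not matched by ticks. When a server enters a point, at most one unit of the delay served there is unmatched. These units total at most $V$.

At most one further unit is unmatched at each point $q$ whose requests stay pending forever. If rev-LCR ever had a server at $q$, charge this unit to a move leaving $q$. Otherwise $q$ is not an initial position, so $\mathsf{OFF}$ either moves to $q$ or pays this delay too. These units total at most $V+C_{\mathsf{OFF}}$. Altogether, $C_{\text{rev-LCR}}\le A+3V+C_{\mathsf{OFF}}\le6C_{\mathcal A}+C_{\mathsf{OFF}}$. ∎

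We next keep track of the points that $\mathsf{OFF}$ has already visited.

**Definition 3.6.** A point $q$ becomes *$j$-exposed* when it is live and server $j$ of $\mathsf{OFF}$ is at $q$. It stays $j$-exposed until it is next settled. This period is a *$j$-spell* of $q$. Let $H^j_t$ be the set of cells that contain a $j$-exposed point just after Step 2 of tick $t$. Put $h=14\sqrt{\alpha N}$. Tick $t$ is *crowded* if $|H^j_t|>h$ for some $j$.

**Lemma 3.7.** *The number $X$ of crowded ticks satisfies*
$$X\le \frac{4M}{\beta}\sqrt{N/\alpha}=384\,\Lambda\sqrt{\alpha N}\,M .$$

*Proof.* **Case $N=n$.** Fix $j$. Call a $j$-spell of $q$ *loose* at tick $t$ if, just after Step 2, the spell is in progress and $\{q\}$ is a cell. A point leaves a larger cell only through a settlement, which ends its spell. So a spell that is loose at $t$ was loose at all its earlier ticks. Also, it is loose at no more than $\mathrm{wait}_t(q)$ of the ticks $t,t+1,\dots$, because Step 1 of tick $t+\mathrm{wait}_t(q)$ puts $q$ in a cell of size at least $s\ge2$.

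We cut the walk of server $j$ into pieces as follows. Go through the ticks in order. Whenever at least $s$ unmarked $j$-spells are loose, mark all of them. Suppose this happens at tick $t$, and let $T$ be the set of their points, which are distinct. Each of these spells began after the previous marking tick, if there is one, since otherwise it would already be marked.

Thus $T$ lies on the piece of the walk between the previous marking tick (or the start) and tick $t$. If this piece has length $\ell$, then Lemma 3.4 and (1) give
$$\sum_{q\in T}\mathrm{wait}_t(q)=\mathsf{LCR}_t(T)\,f(T)\le\lambda\ell .$$
The pieces are disjoint. Let $\mu^j_t$ be the number of marked $j$-spells that are loose at tick $t$, including those marked at $t$. Then
$$\sum_t\mu_t^j\le\lambda M_j. \tag{3}$$

Now count the other cells of $H^j_t$.

- Fewer than $s$ are singletons with an unmarked spell.
- At most $n/s$ have $s$ or more points.
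- Every remaining cell contains a set linked in Step 2 during a phase with $2^p<s$, after its points were last settled. By Lemma 3.5, there are fewer than $2s$ such links.

Since $n/s+3s\le7\sqrt n\le h/2$, the inequality $|H^j_t|>h$ implies $\mu_t^j>h/2$. Summing (3) over $j$,
$$X\le\frac{2\lambda M}{h}=\frac{4nM}{14\beta\sqrt{\alpha n}}\le\frac{4M}{\beta}\sqrt{n/\alpha}.$$

**Case $N=m$.** Every phase $p$ that occurs satisfies $2^p<2\sqrt{\alpha m}<h$. Suppose that the $a$-th tick of phase $p$ is crowded. Then, for some $j$, there is a set $T$ of $2^p+1$ points that are $j$-exposed and lie in distinct cells. These points are live, and $f(T)\le M$ by (1). Step 2 did not link $T$, so $a<2^pM/(\alpha\beta)$. Summing over the phases gives $X\le4\sqrt{\alpha m}\,M/(\alpha\beta)$, as claimed. ∎

**Lemma 3.8.** *The sequence of reports has an offline solution of cost*
$$K\le C_{\mathsf{OFF}}+X+12\Lambda hM+\frac{A}{4\alpha}.$$

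*Proof.* Call a tick *good* if it is not crowded and its point is $j$-exposed for some $j$.

Suppose that the point $q$ of a tick is not exposed. All requests pending at $q$ arrived after its last settlement, so $\mathsf{OFF}$ has served none of them. The tick is therefore not caused by a deadline, and $\mathsf{OFF}$ also pays the unit of delay that caused it. Different ticks correspond to disjoint units of delay. Hence at most $D+X$ ticks are not good.

*Locating the offline servers.* For the analysis, give each cell a further number $z(C)$. It starts at $0$, is added up in merges, and is reset by a settlement.

Let $g_1<\dots<g_r$ be the ticks that are not crowded. Let $g_0$ and $g_{r+1}$ denote the beginning and the end of time. Just after Step 2 of tick $g_i$, for each $j$ and each $C\in H^j_{g_i}$, add to $z(C)$ the distance that server $j$ of $\mathsf{OFF}$ travels between $g_{i-1}$ and $g_{i+1}$. Since $|H^j_{g_i}|\le h$, the total amount added is at most $2hM$. Put
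$$y(C)=2\bigl(w(C)+z(C)\bigr).$$

Consider a report $(q,\pi)$ from cell $C$ at tick $t$ that bills a good tick. The point $q'$ of that tick was $j$-exposed for some $j$. It has not been settled since, so $q'\in C$ and the same spell is still in progress. Let $u$ be the moment at which the spell began.

The uncrowded ticks after $u$ and up to $t$ form a run $g_a,\dots,g_b$, which is non-empty because it includes the good tick. The cell of $q'$ received the addition for server $j$ at each of them. The corresponding time intervals cover the period from $g_{a-1}$ to $g_{b+1}$, which contains the period from $u$ to $t$. So $z(C)$ is at least the distance traveled by server $j$ since it was at $q'$ at moment $u$. Since $d(q',q)\le w(C)$, server $j$ is within distance $y(C)/2$ of $q$ at tick $t$.

*The offline solution.* Follow the servers of $\mathsf{OFF}$, at cost at most $M$. Reject every report that bills no good tick, at total penalty at most $D+X$. Handle every other report by the cheaper of a rejection and a round trip of the nearest server. Then
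$$K\le M+D+X+\sum_{\text{reports}}\min\{\pi,y(C)\}, \tag{4}$$
where $y(C)$ is evaluated at the time of the report.

*Bounding the sum.* Let $\Psi(y,P)=y\ln(1+P/y)$, with $\Psi(0,P)=0$. Appendix A.1 shows that $\Psi$ is superadditive and non-decreasing in both arguments, and that
$$\Psi(y,P+\pi)-\Psi(y,P)\ge\tfrac13\min\{\pi,y\}\quad\text{if }0\le P\le\pi, \tag{5}$$
$$\Psi(y,P)\le\varepsilon P+y\ln(1/\varepsilon)\quad\text{if }0<\varepsilon\le1. \tag{6}$$

Sum $\Psi(y(C),P(C))$ over the current cells and all settled cells, where a settled cell keeps the values it had just before it split. This sum starts at $0$ and never decreases. By Remark 3.1 and (5), each report raises it by at least $\frac13\min\{\pi,y(C)\}$.

At the end, the values $P$ add up to at most $A$. By (2), the values $y$ add up to at most $Y=4\beta A+4hM$. Superadditivity, monotonicity and (6) with $\varepsilon=1/(24\alpha)$ give
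$$\sum_{\text{reports}}\min\{\pi,y(C)\}\le3\Psi(Y,A)\le\frac{A}{8\alpha}+12\Lambda\beta A+12\Lambda hM=\frac A{4\alpha}+12\Lambda hM .$$
Substituting in (4) proves the lemma. ∎

*Proof of Theorem 3.3.* We have $12\Lambda h=168\Lambda\sqrt{\alpha N}$ and $\Lambda\sqrt{\alpha N}\ge1$. Lemmas 3.7 and 3.8 therefore give
$$C_{\mathcal A}\le\alpha K+\gamma\le553\,\alpha^{3/2}\Lambda\sqrt N\,C_{\mathsf{OFF}}+\frac A4+\gamma .$$
By (2), $A/4\le C_{\mathcal A}/2$, and so
$$C_{\mathcal A}\le1106\,\alpha^{3/2}\Lambda\sqrt N\,C_{\mathsf{OFF}}+2\gamma . \tag{7}$$
Together with $A\le 2C_{\mathcal A}$, this bounds the length of every finite initial segment by the same number. Hence there are only finitely many ticks. In particular, the ticks caused by a deadline stop, so every deadline is met. Apply (7) to the segment of all ticks and use the last claim of Lemma 3.5. ∎

## 4 The Optimal Competitive Ratio

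### 4.1 Lower Bound on the Competitive Ratio

The adversary is of the kind used in [1, 9]. Requests that the algorithm serves voluntarily turn out to have no urgency, and those it leaves become urgent.

**Lemma 4.1.** *For all integers $k,\ell\ge1$, there is a metric on $\ell^2+2k$ points on which no deterministic non-clairvoyant algorithm has competitive ratio below $\ell/3$, even if every request has a deadline. For the strict ratio, $\ell^2+\ell+k$ requests suffice, if requests with zero delay and no deadline are allowed.*

*Proof.* Take a cluster of $\ell^2+k$ points at mutual distance $1$, and $k$ *homes*, each at distance $\ell$ from every other point. One server starts at each home. All delay functions are zero.

A round begins with a request at every cluster point. The adversary then takes up to $\ell$ steps at distinct times. In each step it uses the first applicable rule.

1. If all cluster requests of the round have been served, end the round.
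2. If some home has no server, release a request there with an immediate deadline.
3. Reveal that some pending cluster request of the round has its deadline now.

When rule 3 is used, all servers are at homes. So rules 2 and 3 each force a move of length $\ell$. If rule 1 is used, the algorithm has entered at least $\ell^2$ cluster points during the round. In either case the round costs at least $\ell^2$.

At the start of the round, the offline algorithm sends one server through the at most $\ell$ cluster points that will become urgent, and then back home. This costs at most $3\ell$.

Leaving the other requests without deadlines proves the second claim with one round. For the first claim, play arbitrarily many rounds, and give the other requests a common deadline after the last round. This adds an offline cost that does not depend on the number of rounds. ∎

### 4.2 Upper Bound on the Competitive Ratio for $k=1$

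**Lemma 4.2.** *The $1$-server problem with rejection has a deterministic strictly $4$-competitive algorithm on every finite metric.*

A constant ratio for this problem is known [3]. Appendix A.2 gives a short proof with no additive constant. Taking $\alpha=4$ and $\gamma=0$ in Theorem 3.3, and using Lemma 4.1, we obtain the main result.

**Corollary 4.3.** *For one server, rev-LCR is strictly $O(\sqrt{\min\{n,m\}})$-competitive on every metric. The optimal deterministic competitive ratio of non-clairvoyant service with delay or deadlines, over all $n$-point metrics, is $\Theta(\sqrt n)$. In the model of Section 2, the optimal strict ratio with at most $m$ requests is $\Theta(\sqrt{\min\{n,m\}})$.*

The lower bound $\Omega(\sqrt n)$ also holds for randomized algorithms ([8], see [12]). So the optimal randomized ratio for one server is $\Theta(\sqrt n)$ as well.

### 4.3 Upper Bound on the Competitive Ratio for $k\ge2$

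Bittner, Imreh and Nagy-György [3] proved that a deterministic work function algorithm is $(4k-1)$-competitive for the $k$-server problem with rejection on every metric. We use it as $\mathcal A$.

**Corollary 4.4.** *For $k$ servers, rev-LCR is $O(k^{3/2}\log(2k)\sqrt n)$-competitive on every $n$-point metric. For each fixed $k$, the optimal deterministic ratio over all $n$-point metrics is $\Theta(\sqrt n)$.*

Requests with immediate deadlines give the classical $k$-server problem, so $k$ is also a deterministic lower bound when $n>k$ (see [4]). The optimal joint dependence on $k$ and $n$ remains open.

## A Appendix

### A.1 Proof of the Properties of $\Psi$

The function $\Psi$ is the perspective of the concave function $\ln(1+v)$, extended continuously to $y=0$. It is therefore concave and positively homogeneous on the non-negative quadrant, and hence superadditive. Since it is also non-negative, it is non-decreasing in both arguments.

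Inequalities (5) and (6) are trivial for $y=0$, so let $y>0$. Using $\ln(1+v)\ge v/(1+v)$ and $P\le\pi$,
$$\Psi(y,P+\pi)-\Psi(y,P)=y\ln\Bigl(1+\frac{\pi}{y+P}\Bigr)\ge\frac{y\pi}{y+2\pi}\ge\frac{\min\{\pi,y\}}3,$$
which is (5).

Applying $\ln x\le x-1$ to $x=\varepsilon(1+v)$ gives $\ln(1+v)\le\varepsilon v+\ln(1/\varepsilon)$ for $0<\varepsilon\le 1$. Taking $v=P/y$ and multiplying by $y$ gives (6). ∎

### A.2 Proof of Lemma 4.2

Embed $U$ isometrically in $\mathbb R^U$ with the maximum norm, by $q\mapsto d(q,\cdot)$. Maintain an auxiliary point $x$ in this space, initially at the server's position. On input $(q,\pi)$, move $x$ straight towards $q$ by
$$\delta=\min\{\pi,\|x-q\|\}.$$
If $x$ reaches $q$, move the server to $q$. Otherwise leave the server where it is.

The server visits a subsequence of the positions of $x$, so it travels at most $\sum\delta$. A penalty is paid only when $\pi=\delta$. The total cost is thus at most $2\sum\delta$.

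Consider an offline solution with movement $M'$ and penalties $R'$. The distance from $x$ to its server starts at $0$ and is never negative. Offline moves raise this distance by at most $M'$ in total. The move of $x$ lowers it by $\delta$ if the offline solution serves the pair, and raises it by at most $\delta\le\pi$ otherwise.

Hence the pairs served offline contribute at most $M'+R'$ to $\sum\delta$, and the pairs rejected offline contribute at most $R'$. The online cost is at most $2(M'+2R')\le4(M'+R')$. ∎
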